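\documentclass[prd,aps,preprint,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage{slashed}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Cosmic-ray proton decay through single-tau and tau-pair emission
with Lorentz violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine the stability of cosmic-ray protons when the tau lepton is
described by the Standard-Model Extension. Gauge invariance implies that the
CPT-odd coefficient $b^\mu$ lets a proton emit a single tau and a neutrino,
at less than half the momentum needed to emit a tau pair. We bound the rate
from below using measured form factors and obtain
$|b_T|+|\vec b|<3.7\times10^{-11}\GeV$, where the same observational input
previously gave $8.5\times10^{-11}\GeV$. With this input no proton decay
channel can reach below $2.8\times10^{-11}\GeV$. If the direction-averaged
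limiting speed of the tau does not exceed that of light, pair emission also
bounds all 44 observable minimal coefficients simultaneously, below
$1.5\times10^{-10}\GeV$ for $b$ and $H$ and below $8.5\times10^{-21}$ for
$c$, $d$ and $g$.
\end{abstract}

\maketitle

\section{Introduction}

Lorentz and CPT symmetry need not survive in a quantum theory of gravity
\cite{qg}. The low-energy effects of their breaking are described by the
Standard-Model Extension (SME) \cite{sme}. In its minimal version a free
Dirac fermion has 44 observable coefficients for Lorentz violation (LV)
\cite{fittante}. Many of them are tightly constrained for the electron, the
proton and the neutron \cite{tables}. The tau is too short-lived for
comparable laboratory tests.

One can instead ask whether LV in the tau sector would destabilize particles
that are seen to travel astronomical distances. Altschul used photon decay to
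place one-sided limits of order $10^{-8}$ on the coefficient $c_{\mu\nu}$ of
the tau \cite{altschul}. Escobar, Noordmans and Potting \cite{enp}, following
a similar study of $W$ emission \cite{cnp}, showed that the coefficient
$b_\mu$ allows the process $p\to p\,\tau^+\tau^-$. Assuming that
ultra-high-energy cosmic rays (UHECRs) include protons of $57\,$EeV from all
directions, and that no other coefficient is present, they found
\begin{equation}
|b^\mu|<8.5\times10^{-11}\GeV .
\label{old}
\end{equation}
We know of no stronger published limit on this coefficient, and of no limit
on the tau coefficients $d$, $g$ and $H$.

In this work we improve on Eq.~\eqref{old} in two ways. First, we show that
pair emission is not the channel with the lowest threshold. The tau neutrino
shares the LV of the left-handed tau, a consequence of gauge invariance
emphasized in Ref.~\cite{cks}. A tau-neutrino pair can then gain as much
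energy as a tau-antitau pair, while only one tau mass has to be supplied.
This lowers the limit by a factor 2.3, and we show that little more can be
obtained from proton stability. Second, we remove the restriction to one
coefficient. Under one sign condition we bound all 44 coefficients at once,
allowing arbitrary cancellations among them.

Proton decay through the weak current as a test of LV goes back to Coleman
and Glashow \cite{cg}. Related stability arguments have been applied to the
neutron and to quarks \cite{others}. The use of many arrival directions and a
sign condition to obtain two-sided limits is known from the photon sector
\cite{kr}. What is new here is the single-tau channel, the explicit
simultaneous limits, and the lower bounds on the rates that support them.

The plan is as follows. Section \ref{sec:model} reduces the tau Lagrangian to
its high-energy form, and section \ref{sec:kin} gives the thresholds. In
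section \ref{sec:rate} we bound the rates in terms of hadronic response
functions, which are evaluated for the proton in section \ref{sec:proton}.
The limits are derived in section \ref{sec:limits}.

\section{The Lorentz-violating model}
\label{sec:model}

We describe the tau, of mass $m$, by
\begin{equation}
\mathcal L=\bar\psi\Big[\big(\gamma^\rho+c^{\mu\rho}\gamma_\mu
+d^{\mu\rho}\gamma_5\gamma_\mu+\tfrac12g^{\mu\nu\rho}\sigma_{\mu\nu}\big)
iD_\rho-m+\slashed b\gamma_5-\tfrac12H^{\mu\nu}\sigma_{\mu\nu}\Big]\psi .
\label{lagr}
\end{equation}
Here $c$ and $d$ are symmetric and traceless, and $H$ is antisymmetric. The
tensor $g$ is antisymmetric in its first two indices, traceless, and has no
totally antisymmetric part. The other minimal coefficients can be removed at
leading order by field redefinitions \cite{fittante}, which leaves
$4+6+9+9+16=44$ components. We work at tree level, and take hadrons, gauge
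bosons and the Higgs field to be conventional. The Sun-centered frame, with
indices $T$ and $J,K,\ldots$, is assumed to be concordant \cite{kl}.
Concretely, we start from $|b|,|H|\lesssim10^{-4}\GeV$ and
$|c|,|d|,|g|\lesssim10^{-7}$.

Keeping only $b_\mu$ gives the model of Ref.~\cite{enp}. Its left-handed part
belongs to a doublet, so $SU(2)$ invariance completes it to
\begin{equation}
\mathcal L_b=b_\mu\big(\bar\tau_R\gamma^\mu\tau_R-\bar\tau_L\gamma^\mu\tau_L
-\bar\nu_L\gamma^\mu\nu_L\big).
\label{doublet}
\end{equation}
In SME notation $b=\frac12(a_L-a_R)$. Adding a common vector to $a_L$ and
$a_R$ has no effect on processes that conserve tau number. Neutrino
oscillations constrain the flavor dependence of $a_L$, but at tree level they
leave $a_R$, and hence $b$, free.

Consider a tau moving almost along the unit vector $\vec n$ with momentum
$k\gg m$. We take the 3-axis along $\vec n$ and use the light-front
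components $v^\pm=v^0\pm v^3$ \cite{lb}. With $n^\mu=(1,\vec n)$ and
transverse unit vectors $e_a^\mu$ ($a=1,2$), define
\begin{gather}
\xi=b_\mu n^\mu,\qquad c(\vec n)=c_{\mu\nu}n^\mu n^\nu,\qquad
d(\vec n)=d_{\mu\nu}n^\mu n^\nu,\nonumber\\
H_a=H_{\mu\nu}n^\mu e_a^\nu,\qquad g_a=g_{\mu\nu\rho}n^\mu e_a^\nu n^\rho .
\label{proj}
\end{gather}
The bilinears containing $\gamma^+$, $\gamma^+\gamma_5$ and
$\sigma^{+a}=i\gamma^+\gamma^a$ are of order $k$. All others are at most of
order $m$. Keeping the former in the LV terms, the Dirac operator becomes
\begin{equation}
\slashed k-m+\tfrac12\gamma^+U(k),\qquad
U(k)=k\,c(\vec n)+\big(\xi-k\,d(\vec n)\big)\gamma_5-i(H_a-kg_a)\gamma^a ,
\label{dirac}
\end{equation}
with $k=k^+/2$. Let $\mathcal N$ be the largest of $|b|$, $|H|$, $k|c|$,
$k|d|$ and $k|g|$. The omitted terms change energies by
$O(\mathcal Nm/k)$, to be compared with $m^2/k$. The reduction is therefore
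valid for $\mathcal N\ll m$.

The matrices $\gamma_5$, $i\gamma^1$ and $i\gamma^2$ are hermitian,
anticommute and square to one. They commute with the projector
$\Lambda_+=\frac12\gamma^0\gamma^+$ and act as Pauli matrices on its range.
Suppose $\Lambda_+u$ is an eigenvector of $U$ with eigenvalue $\lambda$.
Since $\gamma^+=\gamma^+\Lambda_+$, the equation for $u$ is the ordinary
Dirac equation with $k^-$ replaced by $k^-+\lambda$. Thus the spinors are the
ordinary light-front spinors, and the energy is lowered by $\lambda$. For the
antitau the same argument shows that it is lowered by an eigenvalue of
$-U(-k)$. The lowest states of $\tau^\mp$ are lowered by
\begin{equation}
\G_\mp(k)=k\,c(\vec n)+|\mathbf A\mp k\mathbf B|,\qquad
\mathbf A=(\xi,H_1,H_2),\quad \mathbf B=\big(d(\vec n),g_1,g_2\big).
\label{gain}
\end{equation}
This is the ultrarelativistic limit of the known dispersion relation
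\cite{km}. Note that $\G_\mp$ is a convex function of $k$.

Two more properties follow from the fact that $U$ depends on the momentum
only through $k^+$. The states have their usual light-front normalization.
Also, minimal coupling in $U$ involves only the plus component of the photon
field, so it changes only the minus component of the current.

For the model \eqref{doublet}, the energies of $\bar\nu$ and of the
positive-helicity $\tau^\pm$ are lowered by $\xi$. Those of $\nu$ and of the
negative-helicity $\tau^\pm$ are raised by $\xi$.

\section{Kinematics}
\label{sec:kin}

Let a proton of mass $M$ and momentum $p\,\vec n$ decay into particles with
masses $m_i$, plus-momentum fractions $x_i$ and transverse momenta
$\vec k_{i\perp}$. If LV lowers their total energy by $\G$, conservation of
the minus component reads
\begin{equation}
\sum_i\frac{k_{i\perp}^2}{x_i}=D,\qquad
D\equiv M^2+2p\,\G-\sum_i\frac{m_i^2}{x_i}.
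\label{D}
\end{equation}
Put $s_0=(\sum_im_i)^2$ and $\bar x_i=m_i/\sqrt{s_0}$. Since
$\sum_ix_i=\sum_i\bar x_i=1$, we have the identity
\begin{equation}
\sum_i\frac{m_i^2}{x_i}=s_0\Big[1+\sum_i\frac{(x_i-\bar x_i)^2}{x_i}\Big].
\label{identity}
\end{equation}
For constant $\G$ the threshold is therefore $2p\,\G=s_0-M^2$.

We first take only $b_\mu$ to be nonzero. Pair emission has $\G=2|\xi|$ and
$s_0=(M+2m)^2$, which gives the threshold of Ref.~\cite{enp},
$p|\xi|=m(m+M)=4.82\GeV^2$. The same $\G$ is attained in
\begin{equation}
p\to n\,\tau^+\nu_\tau\quad(\xi<0),\qquad\qquad
p\to\Delta^{++}\tau^-\bar\nu_\tau\quad(\xi>0),
\label{channels}
\end{equation}
provided the $\tau^+$ has negative helicity and the $\tau^-$ has positive
helicity. These helicities are disfavored by the weak current, and the
amplitudes are proportional to $m$. This is no real suppression, because $m$
sets the scale of the process. For a final hadron of mass $M_X$ the threshold
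is
\begin{equation}
p|\xi|=\tfrac14\big[(m+M_X)^2-M^2\big],
\label{thr}
\end{equation}
which equals $1.62\GeV^2$ for the neutron and $2.04\GeV^2$ for the
$\Delta(1232)$.

No channel opens appreciably earlier. By conservation of tau number we may
subtract from each energy shift a term proportional to the tau number, and so
set the neutrino shifts to zero. Each charged tau is then shifted by $0$ or
$\pm2\xi$. A final state with $j\ge1$ taus thus has $\G\le2j|\xi|$. It also
contains a baryon, so $s_0\ge(M+jm)^2$. Any proton decay consequently
requires
\begin{equation}
p|\xi|\ge\tfrac14m(2M+jm)\ge\tfrac14m(2M+m)=1.62\GeV^2 .
\label{floor}
\end{equation}

For general coefficients we use pair emission, which needs no assumption
about the neutrino. In this case $\G=\G_-(x_1p)+\G_+(x_2p)$. At
$x_1=x_2=\bar x\equiv m/(2m+M)=0.3956$ we find
\begin{equation}
D=4\big[F(p,\vec n)-m(m+M)\big],\qquad
F(p,\vec n)\equiv\tfrac12p\big[\G_-(\bar xp)+\G_+(\bar xp)\big].
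\label{F}
\end{equation}
The channel is open whenever $F>m(m+M)$.

\section{Emission rate}
\label{sec:rate}

A threshold gives a limit only if the decay is fast, so we need lower bounds
on the rates. We label the hadron by 0, the tau by 1 and the second lepton by
2. Let $q$ be the total lepton momentum, $Q^2=-q^2$, and
\begin{equation}
x_1=yz,\quad x_2=y\bar z,\quad
\vec k_{1\perp}=z\vec q_\perp+\vec r,\quad
\vec k_{2\perp}=\bar z\vec q_\perp-\vec r,\quad
\rho=\frac{q_\perp^2}{y(1-y)},
\end{equation}
with $\bar z=1-z$. Equation \eqref{D} and the hadronic mass shell give
\begin{equation}
\frac{r^2}{yz\bar z}=D-\rho,\qquad
Q^2=y\Big[\rho+\frac{M_X^2}{1-y}-M^2\Big].
\label{rQ}
\end{equation}
The three-body phase space is
$dx_1dx_2\,d^2q_\perp d^2r\,
\delta(D-\sum_ik_{i\perp}^2/x_i)/(128\pi^5x_0x_1x_2)$.
Using the delta function to integrate over $r^2$, we obtain
\begin{equation}
\Gamma=\frac1{256\pi^3p}\int_{D>0}dx_1\,dx_2\int_0^Dd\rho\;
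\langle|\mathcal M|^2\rangle .
\label{rate}
\end{equation}
The brackets denote the average over the initial spin and over the azimuths
of $\vec q_\perp$ and $\vec r$, with a sum over the final hadron spin. The
integrand is nonnegative, so any part of the region gives a lower bound.

We evaluate the currents after the transverse boost
$\vec v_\perp\to\vec v_\perp-(v^+/q^+)\vec q_\perp$. It preserves plus
components and sets $\vec q_\perp=0$. In this frame a vector orthogonal to
$q$ satisfies $v^-=Q^2v^+/(q^+)^2$. The spin-averaged tensor of a conserved
hadronic vector current $J^\mu$ has the form
\begin{equation}
W^{\mu\nu}=R_T\Big(\frac{q^\mu q^\nu}{q^2}-\eta^{\mu\nu}\Big)
+(R_T+R_L)\frac{\Pi^\mu\Pi^\nu}{\Pi^2},\qquad
\Pi^\mu=p^\mu-\frac{p\cdot q}{q^2}q^\mu ,
\end{equation}
where $R_T,R_L\ge0$ are the transverse and longitudinal responses. Because
$0<\Pi^2\le Q^2(\Pi^+/q^+)^2$, it follows that
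\begin{equation}
\langle|J^+|^2\rangle\ge\frac{(q^+)^2}{Q^2}R_L,\qquad
\langle|\vec\epsilon\cdot\vec J_\perp|^2\rangle\ge R_T
\label{had}
\end{equation}
for any complex transverse unit vector $\vec\epsilon$.

Let us first consider single-tau emission, for which
\begin{equation}
\mathcal M=\frac{G_FV_{ud}}{\sqrt2}J_\mu\ell^\mu,\qquad
\ell^\mu=\bar u\gamma^\mu(1-\gamma_5)v=2u_L^\dagger\bar\sigma^\mu v_L .
\end{equation}
The left-handed parts of the spinors of a positive-helicity $\tau^-$ and of
the antineutrino are
\begin{equation}
u_L=\frac1{\sqrt{k_1^+}}\begin{pmatrix}m\\0\end{pmatrix},\qquad
v_L=\frac1{\sqrt{k_2^+}}\begin{pmatrix}r^1-ir^2\\k_2^+\end{pmatrix}.
\end{equation}
Therefore
\begin{equation}
J\cdot\ell=\frac{2m}{q^+\sqrt{z\bar z}}
\big[(r^1-ir^2)J^++k_2^+(J^1-iJ^2)\big].
\end{equation}
For $\tau^+\nu$ the lepton current is the complex conjugate. The cross term
drops out on averaging over the azimuth of $\vec r$, and we keep only the
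square of the first term. The vector-axial interference in the hadronic
tensor is proportional to $\epsilon^{\mu\nu\alpha\beta}p_\alpha q_\beta$ and
has no $++$ component. The purely axial part of $\langle|J^+|^2\rangle$ is
nonnegative. Equations \eqref{rQ} and \eqref{had} then give
\begin{equation}
\langle|\mathcal M|^2\rangle\ge
2G_F^2|V_{ud}|^2m^2\,(D-\rho)\,\frac{yR_L}{Q^2},
\label{Mweak}
\end{equation}
where $R_L$ refers to the vector part of the weak current alone.

Next we consider pair emission, with $\mathcal M=e^2J\cdot j/Q^2$. Both
currents are conserved, so
\begin{equation}
J\cdot j=\frac{Q^2}{(q^+)^2}J^+j^+-\vec J_\perp\cdot\vec j_\perp .
\end{equation}
This eliminates $j^-$, the only component modified by LV. The others are
standard \cite{lb}. For opposite helicities $|j^+|=2q^+\sqrt{z\bar z}$, and
$\vec j_\perp$ is linear in $\vec r$. For equal helicities $j^+=0$, and
$\vec j_\perp$ is circularly polarized with length $m\sqrt{2/(z\bar z)}$.

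The terms linear in $\vec r$ do not interfere with the rest after azimuthal
averaging, and we discard their square. What remains couples to the three
spin-triplet states of the pair. These do not interfere with each other once
the azimuth of $\vec q_\perp$ is averaged. Let $w_0$ be the weight of the
pair's spin state on the triplet state with zero projection, and $w_1$ its
total weight on the other two. Then
\begin{equation}
\langle|\mathcal M|^2\rangle\ge\frac{e^4}{Q^4}
\Big[8z\bar z\,Q^2R_L\,w_0+\frac{2m^2}{z\bar z}R_T\,w_1\Big].
\label{Mpair}
\end{equation}
The emitted state is a product of two eigenvectors of $U$. A product state
has singlet weight at most $\frac12$. Hence $w_0+w_1\ge\frac12$ for all
values of the coefficients, and no choice of them can switch off the
emission.

\section{The proton}
\label{sec:proton}

We now insert measured responses. Only exclusive channels are needed, since
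other final states can only increase the rates.

For single-tau emission, suppose that $M^2+4p|\xi|\ge1.02\,s_0$. We restrict
Eq.~\eqref{rate} to
\begin{equation}
|x_1-\bar x_1|<0.025,\qquad0<x_2<0.005,\qquad\rho<0.01\,s_0 .
\label{box}
\end{equation}
For the hadron masses used below, $x_1>0.56$ and $x_0>0.31$ in this region.
The sum in Eq.~\eqref{identity} is then less than
\begin{equation}
\frac{0.025^2}{0.56}+0.005+\frac{0.03^2}{0.31}<0.01,
\end{equation}
so that $D>0.01\,s_0$. The integral of $D-\rho$ over $\rho$ exceeds
$\frac12(0.01\,s_0)^2$, and the area in the $(x_1,x_2)$ plane is
$2.5\times10^{-4}$. Equation \eqref{Mweak} yields
\begin{equation}
p\,\Gamma>1.2\times10^{-21}\GeV^{-2}\;s_0^2\,\min\frac{yR_L}{Q^2}.
\label{Gweak}
\end{equation}

For the neutron, $s_0^2>54\GeV^4$. Equation \eqref{rQ} gives
$Q^2<1.4\GeV^2$ and $y/Q^2>0.5\GeV^{-2}$. By isospin
$R_L=4M^2(G_E^p-G_E^n)^2$, and the measured electric form factors satisfy
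$G_E^p-G_E^n>0.05$ in this range \cite{kelly}. It follows that
\begin{equation}
p\,\Gamma(p\to n\,\tau^+\nu)>2\times10^{-22}\GeV^2
\qquad\text{if }-p\,\xi\ge1.67\GeV^2 .
\label{Gn}
\end{equation}

For the $\Delta^{++}$ we keep only the part of the line with
$1.17\GeV<M_X<1.232\GeV$, which carries more than one fifth of the resonance
strength. Here $s_0^2>75\GeV^4$, $1.3\GeV^2<Q^2<2.0\GeV^2$ and
$y/Q^2>0.31\GeV^{-2}$. Isospin makes the weak vector amplitude $\sqrt3$ times
the electromagnetic $p\to\Delta^+$ amplitude. In terms of the standard
helicity amplitude $S_{1/2}$ \cite{maid}, the whole line has
\begin{equation}
R_L=\frac{3M(M_\Delta^2-M^2)}{\pi\alpha}\,\frac{Q^2}{|\vec q\,|^2}\,
|S_{1/2}|^2 ,
\end{equation}
where $\vec q$ is taken in the $\Delta$ rest frame. In our range
$Q^2/|\vec q\,|^2>0.86$, and electroproduction data give
$|S_{1/2}|>5\times10^{-3}\GeV^{-1/2}$ \cite{maid,joo}. Thus
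$R_L>1.6\times10^{-3}\GeV^2$, of which we retain $3\times10^{-4}\GeV^2$. We
conclude that
\begin{equation}
p\,\Gamma(p\to\Delta^{++}\tau^-\bar\nu)>8\times10^{-24}\GeV^2
\qquad\text{if }p\,\xi\ge2.09\GeV^2 .
\label{GD}
\end{equation}

These results survive the addition of an arbitrary $H_{\mu\nu}$, at the cost
of a factor two in the rates. Indeed, $\G$ becomes
$|\xi|+|\mathbf A|\ge2|\xi|$, and the lowest tau state has weight
$\frac12(1+|\xi|/|\mathbf A|)\ge\frac12$ on the helicity used above. The two
helicities do not interfere, because the vertex and the phase space are
invariant under rotations about $\vec n$.

For pair emission we use the elastic channel, where $R_L=4M^2G_E^2$ and
$R_T=Q^2G_M^2$. Since $mG_M>MG_E$ and $z\bar z\le\frac14$, the coefficient of
$w_1$ in Eq.~\eqref{Mpair} exceeds that of $w_0$. Therefore
\begin{equation}
\langle|\mathcal M|^2\rangle\ge16\,z\bar z\,e^4M^2G_E^2/Q^2 .
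\end{equation}
Suppose that $F\ge1.001\,m(m+M)$, so that $D>0.019\GeV^2$ at
$x_1=x_2=\bar x$. Consider the square $|x_{1,2}-\bar x|<0.004$. In it, the
sum \eqref{identity} exceeds $s_0$ by less than $0.009\GeV^2$. By convexity,
of any two points placed symmetrically about the center, at least one has
$\G$ no smaller than at the center. Hence $D>0.01\GeV^2$ on an area of at
least $3.2\times10^{-5}$. For $\rho<0.01\GeV^2$ we have $z\bar z>0.249$ and
$Q^2<3\GeV^2$, where $G_E>0.02$ \cite{kelly}. Equation \eqref{rate} now gives
\begin{equation}
p\,\Gamma(p\to p\,\tau^+\tau^-)>10^{-16}\GeV^2
\qquad\text{if }F\ge1.001\,m(m+M).
\label{Gpair}
\end{equation}

At $p=57\,$EeV, Eqs.~\eqref{Gn}, \eqref{GD} and \eqref{Gpair} correspond to
mean free paths below $2\,$pc, $50\,$pc and one astronomical unit,
respectively. These upper bounds are proportional to $p$. Every emission that
we have counted removes more than half of the proton's energy.

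\section{Observational limits from ultra-high-energy cosmic rays}
\label{sec:limits}

Suppose that protons reach us from all directions with all momenta up to $P$.
Their mean free path against losing half their energy must then exceed
$100\,\mathrm{pc}\times(p/57\,\mathrm{EeV})$. This length is far smaller than
the distance to the sources. It is also about one percent of the Larmor
radius in a field of $5\,\mu$G, so deflection along it can be ignored. To
compare with Ref.~\cite{enp} we adopt its value $P=57\,$EeV
\cite{observed}. We comment on this choice below.

We begin with $b_\mu$, allowing any $H_{\mu\nu}$ but taking $c=d=g=0$. As
$\vec n$ varies, $\xi$ covers the interval with endpoints $b_T\pm|\vec b|$.
Equations \eqref{Gn} and \eqref{GD} therefore require
\begin{equation}
|\vec b|-b_T<\frac{1.67\GeV^2}{P},\qquad
|\vec b|+b_T<\frac{2.09\GeV^2}{P}.
\label{bP}
\end{equation}
For $P=57\,$EeV the right-hand sides are below $3.0\times10^{-11}\GeV$ and
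$3.7\times10^{-11}\GeV$, and we obtain
\begin{equation}
|b_T|+|\vec b|<3.7\times10^{-11}\GeV,\qquad
|\vec b|<3.3\times10^{-11}\GeV .
\label{bresult}
\end{equation}
The two inequalities \eqref{bP} improve on Eq.~\eqref{old} by factors 2.9 and
2.3, whatever the value of $P$. They lie within 3\% and 29\% of the kinematic
floor \eqref{floor}.

We now let all coefficients vary. The spin-averaged limiting speed of the tau
is $1-c(\vec n)$, and its average over directions is $1-\frac43c_{TT}$. We
assume that this does not exceed unity:
\begin{equation}
c_{TT}\ge0 .
\label{sign}
\end{equation}
Some such condition is unavoidable. An isotropic speed excess larger than
$|\mathbf B|+|\mathbf A|^2/(2m^2)$ in every direction makes all tau momenta
timelike and forbids the emission altogether.

By Eq.~\eqref{Gpair}, $F(P,\vec n)<1.001\,m(m+M)$ in every direction. Define
\begin{equation}
k=\bar xP,\qquad\kappa=\frac{1.001\,m(m+M)}{P},\qquad
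\varepsilon=\frac{\kappa}{k}.
\end{equation}
The triangle inequality gives
$|\mathbf A-k\mathbf B|+|\mathbf A+k\mathbf B|
\ge2\max(|\mathbf A|,k|\mathbf B|)$. Hence
\begin{equation}
|\mathbf A(\vec n)|\le f(\vec n),\qquad k|\mathbf B(\vec n)|\le f(\vec n),
\qquad f(\vec n)\equiv\kappa-k\,c(\vec n).
\label{master}
\end{equation}
For $c=0$ this shows already that Eq.~\eqref{old} holds for arbitrary $H$,
$d$ and $g$.

For general $c$, note that $f$ is a polynomial of degree two in $\vec n$. The
average of such a polynomial over the sphere equals its average over the
vertices of any inscribed cube or regular octahedron. For $f$ this average is
$\kappa-\frac43kc_{TT}\le\kappa$. Both vertex sets are invariant under
$\vec n\to-\vec n$. So if a scalar or vector function obeys
$|V(\vec n)|\le f(\vec n)$, its even and odd parts obey
\begin{equation}
\overline{|V_{\rm even}|}\le\kappa,\qquad
\overline{|V_{\rm odd}|}\le\kappa,
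\label{rule}
\end{equation}
where the bar is the average over the vertices. We are free to orient the
polyhedron differently for each coefficient.

For $\xi=b_T+b_Jn_J$, take a cube with an edge parallel to $\vec b$. At every
vertex $|b_Jn_J|=|\vec b|/\sqrt3$, so
\begin{equation}
|b_T|\le\kappa,\qquad|\vec b|\le\sqrt3\,\kappa .
\end{equation}

For $H$, put $h_J=H_{TJ}$ and $h'_J=\frac12\epsilon_{JKL}H_{KL}$. The
transverse vector with components $H_a$ is
$\vec h_\perp-\vec n\times\vec h'$. The first term is even and the second is
odd. On a cube with an edge parallel to $\vec h$ we have
$|\vec h_\perp|=\sqrt{2/3}\,|\vec h|$ at every vertex, and likewise for
$\vec h'$. Therefore
\begin{equation}
|\vec h|,\;|\vec h'|\le\sqrt{3/2}\,\kappa .
\end{equation}

The odd part of $d(\vec n)$ is $2d_{TJ}n_J$. The argument used for $\vec b$
gives $|d_{TJ}|\le\frac{\sqrt3}2\varepsilon$. The even part is
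$Y_{JK}n_Jn_K$, with $Y_{JK}=d_{TT}\delta_{JK}+d_{JK}$ and
$\operatorname{tr}Y=4d_{TT}$. An octahedron along the principal axes of $Y$
shows that the moduli of its eigenvalues sum to at most $3\varepsilon$. Since
$d_{JK}=Y_{JK}-\frac14\delta_{JK}\operatorname{tr}Y$, this gives
\begin{equation}
|d_{TT}|\le\tfrac34\varepsilon,\qquad|d_{JK}|\le\tfrac94\varepsilon .
\end{equation}

To bound $c$ we apply Eq.~\eqref{rule} to $f$ itself, which is nonnegative by
Eq.~\eqref{master}. The odd part gives
$|c_{TJ}|\le\frac{\sqrt3}2\varepsilon$. The even part of $f/k$ is described by
the matrix $Z_{JK}=(\varepsilon-c_{TT})\delta_{JK}-c_{JK}$. It is positive
semidefinite, with trace $3\varepsilon-4c_{TT}\le3\varepsilon$. From
$c_{JK}=\frac14(\varepsilon+\operatorname{tr}Z)\delta_{JK}-Z_{JK}$ we get
\begin{equation}
0\le c_{TT}\le\tfrac34\varepsilon,\qquad|c_{JK}|\le2\varepsilon .
\end{equation}

Finally, the algebraic conditions on $g$ are solved by two vectors $\vec w$,
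$\vec w'$ and two symmetric traceless matrices $S$, $S'$:
\begin{align}
g_{TJT}&=w_J,&g_{TJK}&=S_{JK}-\tfrac12\epsilon_{JKL}w'_L,\nonumber\\
g_{JKT}&=\epsilon_{JKL}w'_L,&
g_{JKL}&=\epsilon_{JKM}\big(S'_{ML}+\tfrac12\epsilon_{MLN}w_N\big).
\label{gdec}
\end{align}
The transverse vector with components $g_a$ is then
\begin{equation}
\big[\tfrac32\vec w_\perp-\vec n\times S'\vec n\big]
+\big[(S\vec n)_\perp-\tfrac32\vec n\times\vec w'\big].
\end{equation}
The first bracket is even and the second is odd. The two terms in the first
bracket are orthogonal on average over any cube, because $S'$ is symmetric.
If one of them has the same length at all vertices, we may project the
bracket on its direction, and Eq.~\eqref{rule} bounds that length by
$\varepsilon$. A cube with an edge along $\vec w$ gives the first term the
length $\sqrt{3/2}\,|\vec w|$. A cube with edges along the principal axes of
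$S'$ gives the second term the length
$(\frac13\operatorname{tr}S'^2)^{1/2}$. The second bracket takes the same
form after a vector product with $\vec n$. We thus find
\begin{equation}
|\vec w|,\;|\vec w'|\le\sqrt{2/3}\,\varepsilon,\qquad
\operatorname{tr}S^2,\;\operatorname{tr}S'^2\le3\varepsilon^2 .
\end{equation}
The diagonal entries of $S$ and $S'$ are then at most $\sqrt2\,\varepsilon$
in modulus, and the others at most $\sqrt{3/2}\,\varepsilon$. Equation
\eqref{gdec} gives $|g_{\mu\nu\rho}|\le4\varepsilon/\sqrt6$.

It remains to check that large coefficients cannot escape by violating the
condition $\mathcal N\ll m$. The steps from Eq.~\eqref{master} onward are
purely algebraic. They show that $\mathcal N<55\GeV^2/p$ at any momentum $p$
for which $\max_{\vec n}F\le2m(m+M)$. If this inequality holds at $p=P$, the
error in $D$, of order $\mathcal Nm$, is negligible and our argument applies.
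If not, by continuity there is a smaller $p$ at which it is an equality. The
starting assumptions of section \ref{sec:model} ensure that
$p\gtrsim10^3\GeV$. At that momentum $\mathcal N\ll m$, and $D\approx19\GeV^2$
in some direction, far above its error. Equation \eqref{Gpair} then applies
and excludes this case.

\begin{table}[t]
\setlength{\tabcolsep}{10pt}
\begin{tabular}{|c|c|c|c|}
\hline
Coefficient & Bound & $P=57\,$EeV & $P=2\,$EeV\\
\hline
$|b_T|+|\vec b|$ & $2.09\GeV^2/P$ & $3.7\times10^{-11}\GeV$
 & $1.1\times10^{-9}\GeV$\\
\hline
$|b_T|$ & $\kappa$ & $8.5\times10^{-11}\GeV$ & $2.5\times10^{-9}\GeV$\\
$|\vec b|$ & $\sqrt3\,\kappa$ & $1.5\times10^{-10}\GeV$
 & $4.2\times10^{-9}\GeV$\\
$|H_{\mu\nu}|$ & $\sqrt{3/2}\,\kappa$ & $1.1\times10^{-10}\GeV$
 & $3.0\times10^{-9}\GeV$\\
$c_{TT}$, $|d_{TT}|$ & $3\varepsilon/4$ & $2.9\times10^{-21}$
 & $2.3\times10^{-18}$\\
$|c_{TJ}|$, $|d_{TJ}|$ & $\sqrt3\,\varepsilon/2$ & $3.3\times10^{-21}$
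 & $2.7\times10^{-18}$\\
$|c_{JK}|$ & $2\varepsilon$ & $7.6\times10^{-21}$ & $6.2\times10^{-18}$\\
$|d_{JK}|$ & $9\varepsilon/4$ & $8.5\times10^{-21}$ & $6.9\times10^{-18}$\\
$|g_{\mu\nu\rho}|$ & $4\varepsilon/\sqrt6$ & $6.2\times10^{-21}$
 & $5.0\times10^{-18}$\\
\hline
\end{tabular}
\caption{Upper limits on the tau coefficients. The first row follows from
single-tau emission and assumes $c=d=g=0$. The other rows follow from pair
emission and hold simultaneously for $c_{TT}\ge0$.}
\label{table}
\end{table}

The results are collected in Table~\ref{table}. Like Eq.~\eqref{old}, they
depend on the composition of UHECRs. Air-shower data indicate a large proton
fraction near $2\,$EeV, but favor heavier primaries at the highest energies
\cite{composition}. Nuclei cannot replace protons at the same total energy,
because the thresholds \eqref{thr} and \eqref{F} grow with the mass of the
primary. We therefore also list the limits for the more conservative value
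$P=2\,$EeV, for which the method of Ref.~\cite{enp} gives
$2.4\times10^{-9}\GeV$. Complete sky coverage is an idealization as well. If
every direction lies within an angle $\theta$ of an observed proton,
$|\vec b|$ should be replaced by $|\vec b|\cos\theta$ in Eq.~\eqref{bP}.

\section{Conclusion}

We have shown that a nonzero $b^\mu$ for the tau first destabilizes the
proton through the weak charged current. With the observational input of
Ref.~\cite{enp}, this reduces the limit from $8.5\times10^{-11}\GeV$ to
$3.7\times10^{-11}\GeV$. The gain is a modest factor, but Eq.~\eqref{floor}
shows that it nearly exhausts what proton stability can give at fixed energy.

We have also bounded the 44 observable minimal coefficients of the tau
simultaneously, assuming only $c_{TT}\ge0$ in addition. To our knowledge
these are the first limits on its 31 components of $d$, $g$ and $H$. The
limits on $c$ are twelve orders of magnitude below those of
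Ref.~\cite{altschul}, or nine for $P=2\,$EeV. For comparison, the
photon-decay limit $2m^2/E_\gamma^2$ is $6\times10^{-12}$ even for PeV
photons.

Tau loops should also transmit LV to electrons and nucleons, as has been
discussed for an axial coupling of the muon \cite{egp}. Limits obtained in
that way may be much stronger, but they require that the induced terms are
not canceled by the coefficients of those particles. The limits given here
rest on the production of real taus, and do not depend on the size of such
induced terms.

\begin{thebibliography}{99}

\bibitem{qg}
V.~A.~Kosteleck\'y and S.~Samuel, Phys.\ Rev.\ D {\bf 39}, 683 (1989);
V.~A.~Kosteleck\'y and R.~Potting, Nucl.\ Phys.\ B {\bf 359}, 545 (1991).

\bibitem{sme}
D.~Colladay and V.~A.~Kosteleck\'y, Phys.\ Rev.\ D {\bf 55}, 6760 (1997);
{\bf 58}, 116002 (1998).

\bibitem{fittante}
A.~Fittante and N.~Russell, J.\ Phys.\ G {\bf 39}, 125004 (2012)
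[arXiv:1210.2003].

\bibitem{tables}
V.~A.~Kosteleck\'y and N.~Russell, Rev.\ Mod.\ Phys.\ {\bf 83}, 11 (2011)
[2026 edition: arXiv:0801.0287].

\bibitem{altschul}
B.~Altschul, Astropart.\ Phys.\ {\bf 28}, 380 (2007) [hep-ph/0610324].

\bibitem{enp}
C.~A.~Escobar, J.~P.~Noordmans, and R.~Potting,
Phys.\ Rev.\ D {\bf 97}, 115030 (2018) [arXiv:1804.07586].

\bibitem{cnp}
D.~Colladay, J.~P.~Noordmans, and R.~Potting,
Phys.\ Rev.\ D {\bf 96}, 035034 (2017).

\bibitem{cks}
A.~Crivellin, F.~Kirk, and M.~Schreck, JHEP {\bf 04}, 082 (2021)
[arXiv:2009.01247].

\bibitem{cg}
S.~Coleman and S.~L.~Glashow, Phys.\ Rev.\ D {\bf 59}, 116008 (1999).

\bibitem{others}
O.~Gagnon and G.~D.~Moore, Phys.\ Rev.\ D {\bf 70}, 065002 (2004);
B.~Altschul, Phys.\ Rev.\ D {\bf 78}, 085018 (2008);
M.~Schreck, Phys.\ Rev.\ D {\bf 96}, 095026 (2017).

\bibitem{kr}
F.~R.~Klinkhamer and M.~Risse, Phys.\ Rev.\ D {\bf 77}, 117901 (2008).

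\bibitem{kl}
V.~A.~Kosteleck\'y and R.~Lehnert, Phys.\ Rev.\ D {\bf 63}, 065008 (2001).

\bibitem{lb}
J.~B.~Kogut and D.~E.~Soper, Phys.\ Rev.\ D {\bf 1}, 2901 (1970);
G.~P.~Lepage and S.~J.~Brodsky, Phys.\ Rev.\ D {\bf 22}, 2157 (1980).

\bibitem{km}
V.~A.~Kosteleck\'y and M.~Mewes, Phys.\ Rev.\ D {\bf 88}, 096006 (2013).

\bibitem{kelly}
J.~J.~Kelly, Phys.\ Rev.\ C {\bf 70}, 068202 (2004).

\bibitem{maid}
L.~Tiator, D.~Drechsel, S.~S.~Kamalov, and M.~Vanderhaeghen,
Eur.\ Phys.\ J.\ Spec.\ Top.\ {\bf 198}, 141 (2011) [arXiv:1109.6745].

\bibitem{joo}
K.~Joo {\it et al.} [CLAS Collaboration],
Phys.\ Rev.\ Lett.\ {\bf 88}, 122001 (2002).

\bibitem{observed}
A.~Aab {\it et al.} [Pierre Auger Collaboration],
Astrophys.\ J.\ {\bf 804}, 15 (2015);
T.~Abu-Zayyad {\it et al.} [Telescope Array Collaboration],
Astrophys.\ J.\ {\bf 777}, 88 (2013).

\bibitem{composition}
A.~Aab {\it et al.} [Pierre Auger Collaboration],
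Phys.\ Rev.\ D {\bf 90}, 122006 (2014).

\bibitem{egp}
Y.~Ema, T.~Gao, and M.~Pospelov, arXiv:2308.01356.

\end{thebibliography}
\end{document}
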